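# Moment-angle manifolds of connected sums and face truncations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Fan and Wang determined how a moment-angle manifold changes when a vertex of the polytope is cut off. Cutting off a vertex is the connected sum with a simplex. We determine the moment-angle manifold of an arbitrary connected sum, up to diffeomorphism for simple polytopes and up to homeomorphism for generalized homology spheres. This proves a conjecture of Fan and Wang. We also extend the vertex formula to a class of faces of positive dimension, with a necessary and sufficient condition when the face is a simplex.

## 1. Introduction

Let $P=\{y\in\mathbb R^n: f_i(y)\ge 0,\ i\in[m]\}$ be a simple $n$-polytope with facets $F_i=P\cap\{f_i=0\}$. Its moment-angle manifold is
$$Z_P=\{(y,z)\in P\times\mathbb C^m:\ |z_i|^2=f_i(y)\}.$$
It is a closed smooth $(m+n)$-manifold, and its diffeomorphism type depends only on the combinatorial type of $P$ [BM]. Requiring all $z_i$ to be real gives $\mathbb RZ_P$.

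For a simplicial complex $K$ on $[m]$, put
$$Z_K=\{z\in (D^2)^m:\tau(z)\in K\},\qquad \tau(z)=\{i:|z_i|<1\}.$$
If $K$ is dual to $\partial P$, there is a homeomorphism $Z_P\cong Z_K$ that preserves the vanishing and the arguments of the coordinates [BP, §6.2]. More generally, $Z_K$ is a topological $(m+n)$-manifold when $K$ is a *generalized homology $(n-1)$-sphere*, that is, a homology manifold with the integral homology of $S^{n-1}$ [C, Corollary 2.10].

For a closed connected manifold $M$, let $M^\circ$ be $M$ minus an open disc. González Acuña's *gyration* of $M$ is $\mathcal GM=\partial(M^\circ\times D^2)$, and $\mathcal G^b$ denotes the $b$-fold iterate. For a polynomial $h=\sum h_px^p$ with nonnegative integer coefficients, write
$$\mathbf S_d(h)=\mathop{\#}_p\,(S^p\times S^{d-p})^{\#h_p}.$$
The Poincaré polynomial of a space $A$ is denoted $p_A$.

### Previous results

Let $P_v$ be $P$ with a vertex cut off. Extending work of McGavran [Mc] and Bosio–Meersseman [BM], Gitler and López de Medrano [GL] conjectured the diffeomorphism
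$$Z_{P_v}\cong \mathcal GZ_P\ \#\ \mathbf S_{m+n+1}\big(x^2((1+x)^{m-n}-1)\big)\tag{1.1}$$
and proved it for $m<3n$. They also treated edge cuts for the real manifolds. Chen, Fan and Wang [CFW] proved (1.1) in general and named connected sums and higher-dimensional faces as further problems.

Fan and Wang computed the *cohomology ring* for connected sums [FW, Theorem 1.1] and for certain face truncations [FW, Theorem 1.3]. They conjectured that their connected-sum formula is realized by a homeomorphism [FW, Conjecture 1.2]. Later work identifies $Z_K$ for special families, such as neighbourly spheres of odd dimension and certain $3$-spheres [I, MT, KP]. I know of no earlier proof of the conjecture.

### New results

A connected sum $K_1\#K_2$ is formed by identifying a facet of $K_1$ with a facet of $K_2$, in any way, and deleting that facet. Dually, one obtains connected sums $P_1\#P_2$ of simple polytopes at vertices.

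**Theorem A.** *Let $n\ge2$, and let $K_1,K_2$ be generalized homology $(n-1)$-spheres with $n+a$ and $n+b$ vertices. For every connected sum there is a homeomorphism*
$$Z_{K_1\#K_2}\cong \mathcal G^bZ_{K_1}\ \#\ \mathcal G^aZ_{K_2}\ \#\ \mathbf S_{2n+a+b}\Big(x\big((1+x)^a-1\big)\big((1+x)^b-1\big)\Big).$$
*For simple polytopes $P_1,P_2$, the corresponding formula for $Z_{P_1\#P_2}$ holds up to diffeomorphism.*

The coefficient of $x^{i+1}$ is $\binom{a+b}i-\binom ai-\binom bi$, so the first statement is exactly the Fan–Wang conjecture. Formula (1.1) is the case $P_2=\Delta^n$ of the second.

In particular, the diffeomorphism type of $Z_{P_1\#P_2}$ does not depend on the vertices or the identification used. If $Z_{P_1}$ and $Z_{P_2}$ are connected sums of products of two spheres, then so is $Z_{P_1\#P_2}$. For two $3$-cubes the theorem gives
$$\big(\mathcal G^3(S^3\times S^3\times S^3)\big)^{\#2}\ \#\ \mathbf S_{12}(9x^3+18x^4+16x^5+6x^6).$$

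Now let $G$ be a face of $P$ of dimension $g$, where $1\le g\le n-2$, and let $P_G$ be $P$ with $G$ cut off. Partition $[m]=\sigma\sqcup V\sqcup R$ according as $F_i$ contains $G$, meets $G$ in a facet of $G$, or misses $G$. Put $r=|R|$. Consider the condition

**(H)** Any $g+1$ of the facets $F_i$, $i\in V$, have a common point in $P$.

The analogue of (1.1) is the diffeomorphism
$$Z_{P_G}\cong\mathcal GZ_P\ \#\ \mathbf S_{m+n+1}\big(x^2(p_{Z_G}(x)(1+x)^r-1)\big).\tag{1.2}$$

**Theorem B.**

1. *If (H) holds, then $Z_{P_G}$ is diffeomorphic to $\mathcal GZ_P\#\partial W$, where $W\subset S^{m+n+2}$ is a compact codimension-zero submanifold homotopy equivalent to $\Sigma^2(Z_G\times T^r)$.*
2. *If $G$ is a simplex, then (1.2) holds if and only if (H) holds.*
3. *Suppose that any $g+1$ facets of $P$ meet and that $\Sigma^2\mathbb RZ_G$ is homotopy equivalent to a wedge of spheres. Then (1.2) holds. The condition on $G$ holds for every product of simplices and simple polytopes of dimension at most $4$.*

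In these cases, (1.2) realizes the cohomological formula of [FW, Theorem 1.3] by a diffeomorphism. I do not claim this under the weaker hypotheses of that theorem.

The idea of moving a torus into a ball one circle at a time comes from [CFW], as does the recursion in Lemma 2. Theorem A also requires control of the normal framing, which Lemma 1 provides. Gyrations split off from sums along circles in [Du, GR]. Section 6 adapts the method of [GL, §1] for passing from real to complex coordinates.

## 2. Spinning and standard tori

In §§2–3, manifolds are orientable and are either all smooth or all topological. A *chart* of a $d$-manifold $M$ is an open embedding $\mathbb R^d\to M$. Let $\rho$ denote reflection in the last coordinate. We use two standard facts.

**(D)** Two charts of a connected manifold are isotopic through open embeddings, after precomposing one with $\rho$ if necessary.

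**(E)** On any compact set, an isotopy of open embeddings extends to an ambient isotopy.

In the topological category, (D) follows from Kister's theorem and the stable homeomorphism theorem of Kirby and Quinn, and (E) is in [EK].

Let $E$ be a compact connected manifold with nonempty boundary, and let $f\ge0$ be a defining function for $\partial E$. Put
$$\operatorname{sp}E=\{(y,z)\in E\times\mathbb C:|z|^2=f(y)\}\cong\partial(E\times D^2)=E\times S^1\cup\partial E\times D^2.$$
We identify $E$ with the page $\{z\ge0\}$, so the projection $\pi:\operatorname{sp}E\to E$ is a retraction. Van Kampen's theorem and excision give
$$\pi_1(\operatorname{sp}E)=\pi_1(E),\qquad H_*(\operatorname{sp}E)=H_*(E)\oplus H_{*-1}(E,\partial E).\tag{2.1}$$
Conjugating $z$ reverses orientation, so connected sums with $\operatorname{sp}E$ do not depend on orientations. If a properly embedded disc splits $E$ as a boundary connected sum $E_0\natural E_1$, then
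$$\operatorname{sp}E=\operatorname{sp}E_0\#\operatorname{sp}E_1,\qquad \pi^{-1}E_j=(\operatorname{sp}E_j)^\circ.$$

For a submanifold $A$ of a closed connected $d$-manifold $M$, with closed tubular neighbourhood $\nu$, put $\operatorname{Sp}(M,A)=\operatorname{sp}(M\setminus\mathring\nu)$. In the topological category, $\nu$ will always be specified.

Suppose $\nu$ lies inside a ball $B$ in a chart, and regard $B$ also as a ball in $S^d=\mathbb R^d\cup\infty$. Tubing $\partial B$ to $\partial\nu$ along an arc produces a disc that splits the exterior:
$$M\setminus\mathring\nu=E_0\natural E_1,\qquad E_0\cong M^\circ,\qquad E_1\cong S^d\setminus\mathring\nu,\qquad E_1\subset B.\tag{2.2}$$
Hence
$$\operatorname{Sp}(M,A)\cong\mathcal GM\ \#\ \operatorname{Sp}(S^d,A).\tag{2.3}$$

By [GL, Lemma 1], $\mathcal G(M\#M')\cong\mathcal GM\#\mathcal GM'$ and $\mathcal G(S^p\times S^q)\cong (S^{p+1}\times S^q)\#(S^p\times S^{q+1})$. Also $\mathcal GS^d\cong S^{d+1}$. Therefore
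$$\mathcal G\,\mathbf S_d(h)\cong\mathbf S_{d+1}((1+x)h).\tag{2.4}$$

### Standard tori

For $d\ge2$, define an open embedding
$$e:S^1\times\mathbb R^d\to\mathbb C\times\mathbb R^{d-1}=\mathbb R^{d+1},\qquad e(u,t,y)=(u\exp t,\ y).$$
Define $e_a:T^a\times\mathbb R^N\to\mathbb R^{N+a}$ by $e_0=\mathrm{id}$ and $e_{a+1}=e\circ(1\times e_a)$. Each $e_a$ is a product with the identity on the last $N-1$ coordinates.

A *framed torus* in $M$ is an open embedding $\alpha:T^a\times\mathbb R^N\to M$. Its *core* is $\alpha(T^a\times0)$. It is *standard* if it is isotopic to $\psi e_a$ for some chart $\psi$. In particular, every chart is a standard $0$-torus.

**Lemma 1.** *Let $U$ be a connected $d$-manifold, $d\geq2$, and let $\iota:S^1\times U\to U'$ be an open embedding. Suppose that $\iota\circ(1\times\psi)=\psi'e$ for one chart $\psi$ of $U$ and one chart $\psi'$ of $U'$. Then $\iota\circ(1\times\alpha)$ is standard for every standard framed torus $\alpha$ in $U$.*

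*Proof.* By (D), $\alpha$ is isotopic to $\psi\rho^je_a$ with $j\in\{0,1\}$. So $\iota\circ(1\times\alpha)$ is isotopic to
$$\psi'e\circ(1\times\rho^je_a)=\psi'\rho^je_{a+1}.\qquad\square$$

The hypothesis holds whenever $S^1$ acts on $U'\supset U$, the map $\iota$ is given by the action, and there is an equivariant chart $\psi':\mathbb C\times\mathbb R^{d-1}\to U'$ carrying $\mathbb R_{>0}\times\mathbb R^{d-1}$ into $U$. Indeed, take $\psi(t,y)=\psi'(\exp t,y)$. In particular, it holds for $S^1\times\operatorname{int}E\to\operatorname{sp}E$, as one sees by spinning a boundary chart of $E$.

We record one consequence. Form $\mathcal GS^d$ using a small disc $D$ about $\infty$, and let $C\subset S^d\setminus D$ be compact. Then
$$\text{some diffeomorphism }\mathcal GS^d\to S^{d+1}\text{ equals }e\text{ on }S^1\times C.\tag{2.5}$$
To see this, apply Lemma 1 to a chart of $S^d\setminus D$ that is the identity near $C$. Then use (D), (E), and the fact that $\rho$ extends to $S^{d+1}$.

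**Lemma 2.** *Let $A\subset\mathbb R^c$ be a closed connected smooth manifold of codimension at least $3$. Put $A_r=e_r(T^r\times A)$ and $Y_r=\operatorname{Sp}(S^{c+r},A_r)$. If*
$$Y_r\cong\mathbf S_{c+r+1}\big(x^2(p_A(x)(1+x)^r-1)\big)$$
*holds for $r=0$, then it holds for all $r$. It holds when $A$ is a point or a round sphere.*

*Proof.* Put $d=c+r$. Choose smooth functions $f,f'$ on $S^d$ with regular value $0$ such that $\{f\le0\}$ is a tubular neighbourhood of $A_r$ and $\{f'\le0\}$ is a disjoint disc about $\infty$. Consider
$$\{(y,z,z')\in S^d\times\mathbb C^2:\ |z|^2=f(y),\ |z'|^2=f'(y)\}.$$
Introducing $z'$ first identifies this manifold with $\operatorname{Sp}(\mathcal GS^d,S^1\times A_r)$, which is $Y_{r+1}$ by (2.5). Introducing $z$ first identifies it with $\operatorname{Sp}(Y_r,S^1\times\infty)$. The circle $S^1\times\infty$ is standard by Lemma 1.

For a round sphere $S^p\subset S^l$,
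$$\operatorname{Sp}(S^l,S^p)=\partial(D^{p+1}\times S^{l-p-1}\times D^2)=S^{p+2}\times S^{l-p-1}.$$
Thus (2.3) gives $Y_{r+1}\cong\mathcal GY_r\#(S^3\times S^{d-1})$. The induction follows from (2.4) and the identity
$$(1+x)x^2(h-1)+x^3=x^2((1+x)h-1).$$
The computation for $S^p\subset S^l$ also settles $r=0$ for a round sphere. For a point, $Y_0=S^{c+1}$. $\square$

## 3. Sums along standard tori

Let $\alpha:T^a\times\mathbb R^N\to M$ and $\beta:T^b\times\mathbb R^N\to M'$ be framed tori in closed connected manifolds. Write $M_\alpha=M\setminus\alpha(T^a\times\mathring D^N)$, and define
$$(M,\alpha)\star(M',\beta)=(M_\alpha\times T^b)\ \cup_{T^a\times T^b\times S^{N-1}}\ (T^a\times M'_\beta).$$
Equivalently, glue $(M\setminus\text{core})\times T^b$ to $T^a\times(M'\setminus\text{core})$ by
$$(\alpha(u,w),v)\sim(u,\beta(v,w/|w|^2)),\qquad w\ne0.$$
The operation is symmetric. By (E), it depends only on the isotopy classes of $\alpha$ and $\beta$.

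**Proposition 3.** *If $\alpha,\beta$ are standard, $a,b\ge1$ and $N\ge3$, then*
$$(M,\alpha)\star(M',\beta)\cong\mathcal G^bM\ \#\ \mathcal G^aM'\ \#\ \mathbf S_{N+a+b}\Big(x\big((1+x)^a-1\big)\big((1+x)^b-1\big)\Big).$$

*Proof.* We may assume $\alpha=\psi e_a$ and $\beta=\psi'e_b$. Put
$$\Gamma_b=\Gamma_b(M,\alpha)=(M,\alpha)\star(S^{N+b},e_b).$$
In Steps 1 and 2 we allow $a,b\ge0$. Note that $\Gamma_0=M$. A chart about $\infty\in S^{N+b}$, whose unit disc is a small disc $D$, gives a framed $a$-torus $\gamma$ in $\Gamma_b$ with closed tube $T^a\times D$.

*Step 1: $\gamma$ is standard.* The manifold $S^{N+b}\setminus\text{core}$ is connected. By (D), it suffices to find one chart $\chi$ of it for which $1\times\chi$ is standard in $\Gamma_b$.

On any Euclidean space, let $\eta$ be the map that exponentiates the last coordinate. Let $\kappa$ be a chart of $T^b$, and put
$$\chi(w,v)=e_b\big(\kappa(v),\ \eta(w)/|\eta(w)|^2\big),\qquad (w,v)\in\mathbb R^N\times\mathbb R^b.$$
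The gluing identifies $(u,\chi(w,v))$ with
$$\big(\psi e_a(u,\eta(w)),\kappa(v)\big)=(\psi\eta\times\kappa)\big(e_a(u,w),v\big).$$
The image of $\psi\eta$ misses the core of $\alpha$, since the last coordinate vanishes on $e_a(T^a\times0)$. So $\psi\eta\times\kappa$ is a chart of $\Gamma_b$. Finally, $(e_a(u,w),v)=e_a(u,(w,v))$. Hence $1\times\chi$ is standard.

*Step 2: computation of $\Gamma_b$.* By (2.5), in the definition of $\Gamma_{b+1}$ we may replace $(S^{N+b+1},e_{b+1})$ by $(\mathcal GS^{N+b},1\times e_b)$. Writing $E$ for the exterior of $e_b$ in $S^{N+b}$, we obtain
$$\Gamma_{b+1}\cong\big[M_\alpha\times T^b\cup T^a\times(E\setminus\mathring D)\big]\times S^1\ \cup\ T^a\times\partial D\times D^2=\operatorname{Sp}(\Gamma_b,\gamma).$$
Step 1, (2.3), and Lemma 2 for a point give
$$\Gamma_{b+1}\cong\mathcal G\Gamma_b\ \#\ \mathbf S_{N+a+b+1}\big(x^2((1+x)^a-1)\big).$$
By (2.4) and induction on $b$,
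$$\Gamma_b(M,\alpha)\cong\mathcal G^bM\ \#\ \mathbf S_{N+a+b}\Big(x\big((1+x)^a-1\big)\big((1+x)^b-1\big)\Big).\tag{3.1}$$

*Step 3: the second summand.* Since $\beta=\psi'e_b$, we have $(M',\beta)=(S^{N+b}\#M',e_b)$, with the connected sum formed at $D$. Hence, for a chart $\chi'$ of $M'$ viewed as a framed $0$-torus,
$$(M,\alpha)\star(M',\beta)=(\Gamma_b\setminus T^a\times\mathring D)\cup (T^a\times M'^\circ)=(\Gamma_b,\gamma)\star(M',\chi').$$
By Step 1, $(\Gamma_b,\gamma)\cong(\Gamma_b\#S^{N+a+b},e_a)$, with the sum formed away from the tube. Therefore
$$(\Gamma_b,\gamma)\star(M',\chi')\cong\Gamma_b\ \#\ \big((S^{N+a+b},e_a)\star(M',\chi')\big)=\Gamma_b\ \#\ \Gamma_a(M',\chi').$$
Formula (3.1) for a $0$-torus gives $\Gamma_a(M',\chi')\cong\mathcal G^aM'$. Applying (3.1) to $\Gamma_b$ finishes the proof. $\square$

## 4. Proof of Theorem A

### Polytopes

For $Q\subset[m]$, let $Z^Q\subset Z_P$ be the closed submanifold on which $z_i\in\mathbb R$ for all $i\in Q$. Only $Q=\emptyset$ is needed for Theorem A. For any $R\subset[m]$ disjoint from $Q$, put
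$$U_R=\{(y,z)\in Z^Q: z_j\in\mathbb R_{>0}\text{ for all }j\in R\}.$$

**Lemma 4.** *For every chart $\chi$ of $U_R$, the framed torus $(u,w)\mapsto u\cdot\chi(w)$, $u\in T^R$, is standard in $Z^Q$.*

*Proof.* The set $U_R$ is open in $Z^{Q\cup R}$, so it is a manifold. It is swept out from the convex set $P\setminus\bigcup_{j\in R}F_j$ by coordinate rotations and reflections. Each of these reflections fixes a point of that convex set, so $U_R$ is connected.

For $j\in R$, rotation of $z_j$ gives an open embedding $S^1\times U_R\to U_{R\setminus j}$. Near a point of $U_{R\setminus j}$ over the relative interior of $F_j$, there are local coordinates consisting of $z_j$, affine coordinates along $F_j$, and the arguments of the other unconstrained complex coordinates. This gives the equivariant chart required after Lemma 1. Apply that lemma once for each element of $R$. $\square$

Place the chosen vertices of $P_1,P_2$ at the origin, and number the coordinates according to the chosen identification. Then
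$$P_1=\{y\in\mathbb R^n_{\ge0}:\ell_i(y)\le1,\ i\le a\},\qquad P_2=\{y\in\mathbb R^n_{\ge0}:\ell'_j(y)\le1,\ j\le b\},$$
with $\ell_i,\ell_j'$ linear. Let $\Delta=\{y\ge0:\sum y_k=1\}$. Choose $\lambda$ larger than all $|\ell_i|$ and $|\ell_j'|$ on $\Delta$, and put
$$P=\{(y,t)\in\Delta\times\mathbb R:\ \ell_i(y)\le t\le2\lambda-\ell'_j(y)\text{ for all }i,j\}.$$
Boundedness of $P_1$ and $P_2$ gives $0<t<2\lambda$ on $P$. The projective map $(y,t)\mapsto y/t$ identifies $P\cap\{t\le\lambda\}$ with $P_1\cap\{\sum y_k\ge1/\lambda\}$, which is $P_1$ with its chosen vertex cut off. The other half is described symmetrically. Thus $P$ realizes $P_1\#P_2$.

Write $\mu(w)=(|w_1|^2,\dots,|w_n|^2)$. Then
$$Z_{P_1}=\{(w,z)\in\mathbb C^n\times\mathbb C^a:|z_i|^2=1-\ell_i(\mu(w))\},$$
$$Z_P=\{(w,t,z,z'):|w|=1,\ |z_i|^2=t-\ell_i(\mu(w)),\ |z'_j|^2=2\lambda-t-\ell'_j(\mu(w))\}.$$
The subset $\{|w|^2\le1/\lambda\}$ of $Z_{P_1}$ is $T^a\times D^{2n}$, with coordinates $(\arg z,\sqrt\lambda\,w)$. By Lemma 4, it is the unit tube of a standard framed torus $\alpha$. Define $\beta$ in $Z_{P_2}$ in the same way.

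The map
$$(w,t,z,z')\mapsto\big((w,z)/\sqrt t,\ \arg z'\big)$$
is a diffeomorphism from $Z_P\cap\{t\le\lambda\}$ onto $(Z_{P_1})_\alpha\times T^b$. Likewise, the other half is $T^a\times(Z_{P_2})_\beta$. Both identifications give the common boundary the coordinates $(\arg z,\arg z',w)$. So
$$Z_P\cong(Z_{P_1},\alpha)\star(Z_{P_2},\beta),$$
and Proposition 3 with $N=2n$ proves the smooth statement.

### Generalized homology spheres

Let $K$ be a generalized homology $(n-1)$-sphere. Each face with $n-1$ vertices lies in exactly two facets, and the facet adjacency graph is connected. Put
$$U_R=\{z\in Z_K:\ |\tau(z)|\ge n-1,\ z_j\in(0,1]\text{ for }j\in R\}.$$

This is a topological manifold. Where $\tau(z)$ is a given facet, it is a product of open discs, open intervals and circles. Near a point with $|\tau(z)|=n-1$, exactly two vertices $p,q$ extend $\tau(z)$. The pair $(|z_p|,|z_q|)$ then varies in an open arc of the broken line $\max(|z_p|,|z_q|)=1$, and the remaining coordinates again form a product. The pieces corresponding to facets are connected, and adjacent pieces are joined along these arcs. So $U_R$ is connected.

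For $j\in R$, any facet containing $j$ provides an equivariant chart in $U_{R\setminus j}$. Also, $U_\emptyset$ is open in $Z_K$. Thus the conclusion of Lemma 4 holds here, by the same application of Lemma 1.

Let $\sigma$ be the common facet of $K_1$ and $K_2$. Identify $\mathbb C^n$ radially with the open polydisc in the coordinates of $\sigma$, sending the unit ball to the polydisc of radius $1/2$. We obtain standard framed tori $\alpha$ in $Z_{K_1}$ and $\beta$ in $Z_{K_2}$.

Let $K_i^-$ be $K_i$ without the facet $\sigma$, and put $\Omega=T^{a+b}\times\partial\big((D^2)^n\big)$. By the definitions,
$$Z_{K_1\#K_2}=(Z_{K_1^-}\times T^b)\cup_\Omega(T^a\times Z_{K_2^-}),$$
$$(Z_{K_1},\alpha)\star(Z_{K_2},\beta)=(Z_{K_1^-}\times T^b)\cup(\Omega\times[-1,1])\cup(T^a\times Z_{K_2^-}).$$

We cannot assume that $\Omega$ is collared in the first space. However, collapsing the intervals defines a surjection from the second space to the first whose fibres are points or arcs. This map is therefore cell-like. Both spaces are closed topological manifolds of dimension $2n+a+b\ge6$; for the first, this follows from [C], because $K_1\#K_2$ is a generalized homology sphere.

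By Siebenmann's theorem [S], a cell-like map between closed topological manifolds of the same dimension at least $5$ is a limit of homeomorphisms. So the two spaces are homeomorphic, and Proposition 3 completes the proof. $\square$

## 5. Face truncation: Theorem B(1) and (2)

Use the notation of Theorem B, and put $k=|\sigma|=n-g\ge2$. For $Q\subset V$, let
$$X^Q=Z^Q\cap\{z_\sigma=0\}.$$
This is a regular level set of codimension $2k$. For small $\varepsilon$, it has the tubular neighbourhood $\nu=\{|z_\sigma|^2\le\varepsilon\}$. The truncated polytope is $P_G=P\cap\{\sum_{i\in\sigma}f_i\ge\varepsilon\}$. Its manifold with real coordinates in $Q$ is therefore
$$\widetilde Z^Q=\{(y,z,z_0)\in Z^Q\times\mathbb C:|z_0|^2=|z_\sigma|^2-\varepsilon\}=\operatorname{Sp}(Z^Q,X^Q).$$
Moreover, $X^Q=T^R\cdot(X^Q\cap U_R)$. The slice $X^Q\cap U_R$ is $Z_G$ when $Q=\emptyset$, and $\mathbb RZ_G$ when $Q=V$.

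If $P$ is not a simplex and any $g+1$ facets meet, the classical bound on neighbourliness gives $n\ge2g+2$. Equivalently,
$$k\ge g+2.\tag{5.1}$$

**Lemma 5.** *Let $Q\subset V$ and $d=\dim Z^Q$.*

(i) *If (H) holds, then $X^Q\cap U_R$ lies in a smooth chart of $U_R$.*

(ii) *Suppose $P$ is not a simplex and any $g+1$ facets meet. For each $i\in Q$, the manifold $X^{Q\setminus i}$ lies in a smooth chart $\mathbb C\times\mathbb R^{d-1}\to Z^{Q\setminus i}$ that is equivariant for the action of $O(2)$ on $\mathbb C$ and on $z_i$.*

*Proof.* Let $K$ be dual to $\partial P$, and let $L$ be the link of $\sigma$. Put $D_j=[-1,1]$ for a real coordinate and $D_j=[-1,1]^2\subset\mathbb C$ for a complex one. Then $Z^Q$ is homeomorphic to the cubical complex
$$\Big\{z\in\prod D_j:\{j:z_j\notin\partial D_j\}\in K\Big\}.$$
This is a PL manifold because $K$ is a PL sphere. The same holds for $U_R$, which is open in $Z^{Q\cup R}$.

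Put $J=V$ in case (i), and $J=V\cup R$ in case (ii). Number $J=\{1,\dots,q\}$, with $i=q$ in case (ii). Faces of $L$ have at most $g$ vertices, so the hypotheses give
$$\tau\cup\{j\}\in K\qquad(\tau\in L,\ j\in J).\tag{5.2}$$
For $0\le j\le q$, define
$$X_j=\Big\{z\in\prod_{j<l\le q}D_l:\{l:z_l\notin\partial D_l\}\in L\Big\}.$$
Set
$$C_0=\Big(\prod_{l\in\sigma}D_l\Big)\times X_0,\qquad C_j=D_j\times X_j\quad(1\le j\le q),$$
with every unlisted coordinate equal to $1$. By (5.2), $C=\bigcup C_j$ lies in $Z^Q$, and in $U_R$ in case (i). It contains $X^Q\cap U_R$ in case (i), and $X^Q$ in case (ii).

For $j<q$ we have $X_j\subset D_{j+1}\times X_{j+1}$, and hence
$$C_j\cap\bigcup_{l>j}C_l=\{1\}\times X_j.$$
The polyhedron $C_j$ collapses onto this intersection. Performing these collapses in order collapses $C$ to $D_q$, and then to a point. A regular neighbourhood of $C$ is therefore a PL ball [RS, Chapter 3].

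In case (i), the interior of this ball has dimension at least $g+2k\ge5$. It is diffeomorphic to Euclidean space, by uniqueness of the smooth structure in these dimensions. This proves (i).

In case (ii), put $Z_+=Z^Q\cap\{z_i\ge0\}$. Since $i$ is last, the same collapses show that $C\cap Z_+$ and $C\cap\partial Z_+$ are collapsible. A derived neighbourhood of $C\cap Z_+$ is thus a ball meeting $\partial Z_+$ in a ball. So $X^Q\cap Z_+$ has an open neighbourhood $O$ in $Z_+$ homeomorphic to $[0,\infty)\times\mathbb R^{d-1}$.

Give $Z_+$ the smooth structure obtained by forgetting $z_i$, for which $f_i$ is a boundary defining function. By (5.1), $d\ge7$. Smoothing theory [KS, Essays I and IV] shows that the half-space of this dimension has a unique smooth structure. So $O$ has smooth coordinates $(t,w)\in[0,\infty)\times\mathbb R^{d-1}$. Write $f_i=t\,u(t,w)$, with $u$ smooth and positive. Then $(z_i/\sqrt u,\ w)$ are the required coordinates on the preimage of $O$ in $Z^{Q\setminus i}$. $\square$

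Suppose $X^Q\cap U_R=\chi(A)$ for a chart $\chi$ of $U_R$. Lemma 4 and (E) give a chart $\psi$ of $Z^Q$ with $X^Q=\psi(A_r)$. In the notation of Lemma 2, (2.3) becomes
$$\widetilde Z^Q\cong\mathcal GZ^Q\ \#\ Y_r.\tag{5.3}$$

Also, for any submanifold $X\subset S^d$ with tube $\nu$, we have $\operatorname{Sp}(S^d,X)=\partial W$, where
$$W=\nu\times D^2\ \cup\ D^{d+1}\times S^1\ \subset\ \partial(D^{d+1}\times D^2)=S^{d+2}.\tag{5.4}$$
Indeed, the closure of the complement of $W$ is $(S^d\setminus\mathring\nu)\times D^2$. The space $W$ is the homotopy pushout of $X\leftarrow X\times S^1\to S^1$, so $W\simeq X*S^1\simeq\Sigma^2X$.

**Proof of B(1).** Combine Lemma 5(i), (5.3) and (5.4), with $Q=\emptyset$. $\square$

**Proof of B(2).** Take $Q=\emptyset$ and write $X=X^Q$. Rescale the $f_i$, $i\in V$, so that they are the barycentric coordinates on $G$, and let $v_i$ be the corresponding vertices.

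Assume (H), and choose $p$ in the relative interior of $\bigcap_{i\in V}F_i$. Then $f_j(p)>0$ for $j\notin V$. For $(w,t)\in\mathbb C^V\times[0,\infty)$ with $|w|^2+t^2=1$, set
$$y=\sum_{i\in V}|w_i|^2v_i+t^2p,\qquad 
z_j=\begin{cases}w_j,&j\in V,\\ t\sqrt{f_j(p)},&j\in\sigma,\\ \sqrt{f_j(y)},&j\in R.\end{cases}$$
This smoothly embeds a hemisphere in $U_R$, with boundary $X\cap U_R$. So $X\cap U_R$ is a round sphere in some chart. Now (5.3) and Lemma 2 give (1.2).

For the converse, write $\mathrm{b}$ for the total rational Betti number. Let $s$ be the rank of $H_*(X)\to H_*(Z_P)$. By (2.1), Lefschetz duality and the exact sequence of the pair,
$$\mathrm b(Z_{P_G})=2\,\mathrm b(Z_P,X)=2\big(\mathrm b(Z_P)+\mathrm b(X)-2s\big).$$
The right side of (1.2) has total Betti number $2(\mathrm b(Z_P)+\mathrm b(X)-2)$. So (1.2) forces $s=1$.

If (H) fails, then $z_V/|z_V|:Z_P\to S^{2g+1}$ is defined everywhere, and it restricts to a homeomorphism on $X\cap U_R$. Hence $s\ge2$, and (1.2) fails. $\square$

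## 6. Proof of Theorem B(3)

All manifolds in this section are smooth. We use the following consequence of the $h$-cobordism theorem.

**(HC)** Let $W_1\subset\operatorname{int}W$ be compact manifolds of the same dimension, at least $6$. Suppose that the inclusion is a homology isomorphism and that $W,W_1,\partial W,\partial W_1$ are simply connected. Then $W\setminus\mathring W_1\cong\partial W\times[0,1]$.

Indeed, the complement is simply connected by van Kampen's theorem. It is then an $h$-cobordism by excision and duality.

Call a subset $H\subset M$ *good in $M$* if the image of $\widetilde H_*(H)\to\widetilde H_*(M)$ lies in the subgroup generated by embedded spheres with trivial normal bundle. Subsets of good sets are good. If $M\subset M'$ has trivial normal bundle, a set that is good in $M$ is good in $M'$.

**Lemma 6.** *Let $E=E_0\natural E_1$ be compact and simply connected, of dimension $d\ge5$. Suppose $E_1$ has free homology and is good in $\operatorname{sp}E$. Then*
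$$\operatorname{sp}E\cong\operatorname{sp}E_0\ \#\ \mathbf S_{d+1}(p_{E_1}-1).$$
*Moreover, $\pi^{-1}E_1$ has free homology and is good in $\operatorname{sp}E$.*

*Proof.* Put $W=E\times D^2$. Let $W_0\subset\operatorname{int}W$ be a slightly shrunken copy of $E_0\times D^2$, disjoint from $E_1\times D^2$ and from a collar of $\partial W$.

Choose a homogeneous basis of $\widetilde H_*(E_1)$. Its degrees $p$ satisfy $2\le p\le d-1$. Each basis element is an integral combination of spheres in $\partial W$ with trivial normal bundle. Place copies of these spheres at distinct levels of the collar, and join them by tubes. Their codimension in $W$ is at least $3$. As in [GL, proof of Theorem 1.1], this represents the basis by disjoint spheres with trivial normal bundle.

Join tubular neighbourhoods of these spheres to $W_0$ along arcs. The result is
$$W_1=W_0\ \natural\ \mathop{\natural}_{\text{basis}}(S^p\times D^{d+2-p})\subset\operatorname{int}W.$$
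The inclusion is a homology isomorphism, and both boundaries are simply connected by (2.1). So (HC) gives the asserted diffeomorphism.

Turn the handles of $W_1$ upside down. Since $W\setminus\mathring W_1$ is a product, $W\setminus\mathring W_0$ is obtained from $\partial W\times[0,1]$ by attaching handles along disjoint framed spheres in $\partial W$. These spheres generate the kernel of
$$H_*(\partial W)\to H_*(W\setminus\mathring W_0).$$
For $c\in\widetilde H_*(\pi^{-1}E_1)$, the class $c-\pi_*c$ dies in $E_1\times D^2$, so it lies in this kernel. The class $\pi_*c$ comes from the good set $E_1$. Hence $\pi^{-1}E_1$ is good.

Finally, $\pi^{-1}E_1=(\operatorname{sp}E_1)^\circ$ has free homology by (2.1) and Lefschetz duality. $\square$

Assume the hypotheses of B(3). If $P$ is a simplex, B(2) applies, so we may assume (5.1).

For $Q\subset V$, the cubical model of $Z^Q$ contains the $2$-skeleton of the cube $\prod D_j$, because any two facets meet. So $Z^Q$ is simply connected. The exterior $E$ of $X^Q$ is simply connected too, since $2k\ge4$. By (2.1), so is $\widetilde Z^Q=\operatorname{sp}E$.

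By Lemmas 4 and 5(i), $X^Q$ lies in a ball. We take $\varepsilon$ small enough that $\nu$ lies in each of the finitely many balls used below. For any splitting $E=E_0\natural E_1$ as in (2.2),
$$\widetilde H_*(E_1)=\ker\big(\widetilde H_*(E)\to\widetilde H_*(Z^Q)\big).$$
This holds because $E_1$ lies in a ball, while the homology of $E_0\cong(Z^Q)^\circ$ injects. The following statement is therefore independent of the ball and the arc:
$$(*_Q)\qquad E_1\text{ has free homology and is good in }\widetilde Z^Q.$$
We prove it by descending induction on $Q$.

**The case $Q=V$.** Here $X^V\cap U_R=\chi(A)$, where $A\cong\mathbb RZ_G$ is a connected $g$-manifold in $\mathbb R^c$ and $c=g+2k$. By (5.4), $Y_0=\partial W$ with $W\simeq\Sigma^2A$. By hypothesis, $W$ is homotopy equivalent to a wedge of spheres, whose dimensions lie between $3$ and $g+2$.

By (5.1),
$$\dim W=c+2\ge3g+6>2(g+2).$$
General position therefore realizes the wedge summands by disjoint embedded spheres. Their normal bundles are stably trivial, since $W\subset S^{c+2}$. They are trivial because their ranks exceed the dimensions of the spheres.

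Join tubular neighbourhoods of these spheres along arcs. Since $Y_0$ is simply connected by (2.1), (HC) gives
$$Y_0\cong\mathbf S_{c+1}(x^2(p_A-1)).$$
By Lemma 2, $\operatorname{sp}E_1=Y_r$ is a connected sum of products of two spheres. So $\pi^{-1}E_1=Y_r^\circ$ has free homology and is good. The same is true of its retract $E_1$.

**The step from $Q$ to $Q'=Q\setminus i$.** Write $Z,\widetilde Z,E$ for the objects belonging to $Q$, and use primes for those belonging to $Q'$.

Choose a round ball $B'$ containing $\nu'$ in the equivariant chart of Lemma 5(ii). Since $i\in V$, the manifold $X'$ meets the fixed set $\{z_i=0\}$. So we may choose the arc from $\partial B'$ to $\partial\nu'$ in the fixed set, with an $O(2)$-invariant tube. This gives an invariant splitting $E'=E_0'\natural E_1'$. Restricting to real $z_i$ gives a splitting $E=E_0\natural E_1$ of the form (2.2). The reflection $z_i\mapsto-z_i$ acts on its splitting disc as a linear reflection.

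Let $\widetilde E_1\subset\widetilde Z$ and $\widetilde E_1'\subset\widetilde Z'$ be the preimages of $E_1$ and $E_1'$. By $(*_Q)$ and Lemma 6, $\widetilde E_1$ has free homology and is good in $\widetilde Z$.

Put $\widetilde Z_+=\widetilde Z\cap\{z_i\ge0\}$, smoothed with boundary defining function $f_i$. Then
$$\widetilde Z'=\operatorname{sp}\widetilde Z_+ .$$
The map $z_i\mapsto|z_i|$ retracts $\widetilde Z$ onto $\widetilde Z_+$, so $\widetilde Z_+$ is simply connected. The preimage in $\widetilde Z$ of the splitting disc is a sphere with a linear reflection. Its half in $\widetilde Z_+$ is a properly embedded disc, which gives a splitting
$$\widetilde Z_+=H_0\natural H_1,\qquad H_1=\widetilde E_1\cap\{z_i\ge0\}.$$

The set $H_1$ is a retract of $\widetilde E_1$, so it has free homology and is good in $\widetilde Z$. It is also good in $\widetilde Z'$, because $\widetilde Z$ is the regular level set $\operatorname{Im}z_i=0$.

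Now apply Lemma 6 to $\widetilde Z_+$. The preimage of $H_1$ in $\widetilde Z'$ is $\widetilde E_1'$, so $\widetilde E_1'$ has free homology and is good. The same is true of its retract $E_1'$. This proves $(*_{Q'})$.

**Conclusion.** Put $d=m+n$. Statement $(*_\emptyset)$ and Lemma 6 give
$$Z_{P_G}\cong\mathcal GZ_P\ \#\ \mathbf S_{d+1}(p_{E_1}-1).$$
Here $E_1$ is the exterior of $X=Z_G\times T^r$ in $S^d$. By Alexander duality, $\widetilde H_{d-1-j}(E_1)$ and $\widetilde H_j(X)$ have the same rank. Each generator in this degree contributes a summand $S^{d-1-j}\times S^{j+2}$. This is (1.2).

It remains to check the stated examples of $G$. By [BBCG],
$$\Sigma\,\mathbb RZ_G\simeq\bigvee_{\emptyset\ne I\subset V}\Sigma^2|L_I|,$$
where the $L_I$ are the full subcomplexes of the sphere $L$ dual to $\partial G$.

If $g\le4$, each proper $L_I$ embeds in $\mathbb R^3$. By Alexander duality, its homology is free and vanishes above degree $2$. The suspension of each component is then simply connected, with free reduced homology concentrated in degrees $2$ and $3$. It is therefore a wedge of spheres, and so is $\Sigma|L_I|$. This proves the condition for $g\le4$.

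For a simplex, $\mathbb RZ_G$ is a sphere. Finally, the condition passes to products, since $\mathbb RZ_{G\times G'}=\mathbb RZ_G\times\mathbb RZ_{G'}$ and
$$\Sigma^2(A\times A')\simeq\Sigma^2A\vee\Sigma^2A'\vee(\Sigma^2A\wedge A').$$
This completes the proof of Theorem B. $\square$
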